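\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\newtheorem*{thm}{Theorem}
\newtheorem*{cor}{Corollary}
\newtheorem*{nagaev}{Nagaev's theorem}
\newtheorem*{renewal}{Renewal lemma}
\newtheorem*{scaling}{Scaling lemma}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\GG}{\mathbb G}
\newcommand{\HH}{\mathbb H}
\newcommand{\T}{\widehat T}
\newcommand{\rr}{\mathfrak r}
\newcommand{\St}{\mathcal S}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title[Local limits via smooth summation]{Local limits for suspended semiflows\\ via smooth summation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{37A40, 60F05, 60K05}
\keywords{Local limit mixing, suspended semiflow, cocycle, transfer operator, Gibbs-Markov map, AFU map, stable law.}

\begin{abstract}
We give a short proof of the local limit mixing theorem of Aaronson and Terhesiu for cocycles over suspensions of Gibbs-Markov and AFU maps. The renewal series is summed against a smooth weight before Fourier inversion, and its asymptotics then follow by dominated convergence. The argument gives the conditional, uniform form of the theorem in all cases, with no fourth moment, weak independence or symmetry assumption.
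\end{abstract}

\maketitle

\section*{\S0 Introduction}

\subsection*{Suspended semiflows}
Let $(X,m,T)$ be an ergodic, probability preserving transformation. For a function $f$ on $X$ write $m(f):=\int f\,dm$ and $f_n:=\sum_{k=0}^{n-1}f\circ T^k$. An integrable \emph{roof} $\rr:X\to(0,\infty)$, with \emph{intensity} $\lambda:=1/m(\rr)$, determines the probability space
\[
Y:=\{(x,y)\in X\times\R:\ 0\le y<\rr(x)\},\qquad \nu:=\lambda\,(m\times\mathrm{Leb})|_Y .
\]
The \emph{suspended semiflow} increases $y$ at unit speed, identifying $(x,\rr(x))$ with $(Tx,0)$.

\subsection*{Cocycles}
Let $\GG\le\R^\kappa$ be a closed subgroup of full dimension. Choose linear coordinates in which $\GG=\R^\ell\times\Z^{\kappa-\ell}$, and let $m_\GG$ be Lebesgue measure times counting measure. A \emph{displacement} $\varphi:X\to\GG$ generates a cocycle which jumps by $\varphi$ whenever the roof is reached. Its skew product semiflow acts on $(Z,\mu):=(Y\times\GG,\nu\times m_\GG)$ by
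\[
\Psi_t(x,y,g):=(T^nx,\ y+t-\rr_n(x),\ g+\varphi_n(x))\quad\text{if }\ \rr_n(x)\le y+t<\rr_{n+1}(x).
\]
It commutes with the translations $Q_k(x,y,g):=(x,y,g+k)$, $k\in\GG$. We denote transfer operators by a hat, so that $m(\T f\cdot f')=m(f\cdot f'\circ T)$.

\subsection*{Local limit theorems}
Suppose that $\varphi_n/b(n)$ converges in distribution to a stable random variable $\St$ with density $f_\St$. \emph{Conditional} and \emph{integrated local limit mixing} are the assertions that, for suitable functions $F$ and sets $A,B$,
\begin{align}
b(\lambda t)^\kappa\,\widehat\Psi_t(F\circ Q_{k(t)})&\longrightarrow f_\St(z)\,\mu(F)\quad\text{a.e.},\tag{\texttt{Con}}\label{Con}\\
b(\lambda t)^\kappa\,\mu(A\cap\Psi_t^{-1}Q_{k(t)}B)&\longrightarrow f_\St(z)\,\mu(A)\mu(B),\tag{\texttt{Int}}\label{Int}
\end{align}
whenever $t\to\infty$, $k(t)\in\GG$ and $k(t)/b(\lambda t)\to z$.

For Gaussian $\St$, results of the second kind are in \cite{Wa}, \cite{Iw} and \cite{DN}. For bounded roofs over Gibbs-Markov and AFU maps, Aaronson and Terhesiu \cite[Theorem 1]{AT} prove a uniform version of \eqref{Con} when $m(\|\varphi\|^4)<\infty$. Under a weak independence condition on $\rr_n$ and $\varphi_n$, they prove \eqref{Int} when $m(\|\varphi\|^2)<\infty$ or $\St$ is symmetric $p$-stable with $p<2$.

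\subsection*{What's new}
One short argument proves both parts of \cite[Theorem 1]{AT}. It uses no central limit theorem for the roof, no local limit theorem for $T$, no local deviation estimate and no derivative of an eigenvalue. It also gives more: \eqref{Con} holds uniformly in every case, and weak independence, fourth moments and symmetry are all unnecessary.

\section*{\S1 Background}

\subsection*{Fibered systems}
Let $X$ be Polish and let $\alpha$ be a countable generating partition such that $T$ is invertible and nonsingular on each atom. A \emph{cylinder} is an atom of some $\alpha_n:=\bigvee_{k=0}^{n-1}T^{-k}\alpha$, where $\alpha_0:=\{X\}$. Let $v_a:T^na\to a$ be the inverse branch at $a\in\alpha_n$ and let $v_a':=d(m\circ v_a)/dm$. We always use the version
\begin{equation}\label{version}
\T^nf(x)=\sum_{a\in\alpha_n}1_{T^na}(x)\,v_a'(x)\,f(v_ax).
\end{equation}
We consider two classes of systems. Each comes with a Banach space $L$ and with seminorms $D_a$, $a\in\alpha$.

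\begin{itemize}
\item \emph{Gibbs-Markov} (\texttt{G-M}) \emph{maps}. Each $Ta$ is a union of atoms of $\alpha$, $\inf_{a\in\alpha} m(Ta)>0$, and the functions $\log v_a'$ ($a$ a cylinder) are uniformly Lipschitz for a metric $\beta^{\min\{n:\,\alpha_n(x)\ne\alpha_n(x')\}}$ with $0<\beta<1$. Here $L$ consists of the bounded Lipschitz functions, and $D_af$ is the Lipschitz constant of $f|_a$.
\item \texttt{AFU} \emph{maps}. $X$ is a bounded interval, $\alpha$ consists of intervals, and each $T|_a$ extends to a $C^2$ diffeomorphism on $\overline a$. Moreover $\sup|T''|/(T')^2<\infty$, $\{Ta:a\in\alpha\}$ is finite, $\inf|T'|>1$, and $m$ is equivalent to Lebesgue measure. Here $L=\mathrm{BV}$, and $D_af$ is the variation of $f|_a$.
\end{itemize}
In both cases $L$ contains the indicators of cylinders. We evaluate elements of $L$ through their Lipschitz, respectively right continuous, representatives, so that $|f(x)|\le\|f\|_L$.

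\subsection*{Transfer operator of the skew product semiflow}
Extend functions on $Z$ by zero to $X\times\R\times\GG$. Then
\begin{equation}\label{transfer}
\widehat\Psi_tF(x,y,g)=\sum_{n\ge0}\T^n\big[F(\,\cdot\,,\ y-t+\rr_n,\ g-\varphi_n)\big](x).
\end{equation}
Indeed, for $H$ on $Z$ we have $H\circ\Psi_t(x,y,g)=\sum_nH(T^nx,y+t-\rr_n(x),g+\varphi_n(x))$, since exactly one of these points lies in $Z$. Multiplying by $F$, integrating, and translating $(y,g)$ in each term gives \eqref{transfer}.

\subsection*{Aperiodicity and perturbations}
Put
\[
d:=1+\kappa,\qquad \HH:=\R\times\GG,\qquad m_\HH:=\mathrm{Leb}\times m_\GG,\qquad \psi:=(\rr,\varphi):X\to\HH .
\]
The dual group is $\widehat\HH=\R^{1+\ell}\times(\R/2\pi\Z)^{\kappa-\ell}$. We identify small balls around $0$ in $\widehat\HH$ with balls in $\R^d$. As in \cite{GH} and \cite{ADSZ}, $\psi$ is \emph{aperiodic} if the equation
\begin{equation}\label{cohom}
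e^{i\la\theta,\psi\ra}=\zeta\,\frac{u\circ T}{u}\quad\text{a.e.}\qquad(\theta\in\widehat\HH,\ \zeta\in S^1,\ u:X\to S^1\text{ measurable})
\end{equation}
forces $\theta=0$. Set $P_\theta f:=\T(e^{i\la\theta,\psi\ra}f)$, so that $P_\theta^nf=\T^n(e^{i\la\theta,\psi_n\ra}f)$.

Our spectral input is the following standard result, which is also the starting point of \cite{AT}. See \cite[\S\S2--4]{AD} for \texttt{G-M} maps and \cite[\S5]{ADSZ} for \texttt{AFU} maps.

\begin{nagaev}
Let $T$ be a mixing, probability preserving \texttt{G-M} or \texttt{AFU} map, and suppose that $\sup_{a\in\alpha}D_a\psi<\infty$. Then $\theta\mapsto P_\theta\in\mathrm{Hom}(L,L)$ is continuous, and:

\smallskip\noindent{\rm(N1)} There are $\delta_0\in(0,\pi)$, $C>0$, $\rho\in(0,1)$ and continuous maps $\Lambda:B(0,\delta_0)\to\mathbb C$ and $\Pi:B(0,\delta_0)\to\mathrm{Hom}(L,L)$, with $|\Lambda|\le1$, $\Lambda(0)=1$ and $\Pi(0)f=m(f)$, such that
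\[
\|P_\theta^n-\Lambda(\theta)^n\Pi(\theta)\|\le C\rho^n\qquad(\|\theta\|<\delta_0,\ n\ge1).
\]

\noindent{\rm(N2)} If $\psi$ is aperiodic, then $\sup_{\theta\in E}\|P_\theta^n\|$ decays exponentially in $n$ for each compact $E\subset\widehat\HH\setminus\{0\}$.
\end{nagaev}

Fix a set $X_0\subset X$ of full measure on which the following hold for all $n$, all $\theta$ and all cylinders $a$:
\begin{itemize}
\item $\T^n1=1$ and $\T^ne^{-\rr_n}\le\|\T^ne^{-\rr_n}\|_\infty$;
\item the value of $P_\theta^n1_a\in L$ is the one given by \eqref{version}.
\end{itemize}
A single set serves for all $\theta$ because both values in the second item are continuous in $\theta$.

\section*{\S2 Results}

\subsection*{General assumptions}
\begin{itemize}
\item $(X,m,T,\alpha)$ is a mixing, probability preserving \texttt{G-M} or \texttt{AFU} map.
\item $\rr\in L$, $\rr>0$ and $\sup_{a\in\alpha}D_a\varphi<\infty$.
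\end{itemize}
We allow $\inf\rr=0$. The topology of $X$ is understood to fit the partition: for a.e.\ $x$, the cylinders $\alpha_n(x)$ form a neighborhood base at $x$. This is so for \texttt{AFU} maps, and for both the subshift and the interval models of \texttt{G-M} maps. Functions in $L$ are then a.e.\ continuous.

\subsection*{Aperiodicity}\

\noindent(\texttt{J-Ap})\quad $\psi=(\rr,\varphi)$ is aperiodic.

\subsection*{Distributional assumption}\

\noindent(\texttt{St})\quad $\varphi_n/b(n)\to\St$ in distribution, where $0<p\le2$, $b$ is $\frac1p$-regularly varying, and $\St$ is $p$-stable on $\R^\kappa$ and not carried by an affine hyperplane.

\smallskip
Thus $E(e^{i\la\xi,\St\ra})=e^{-c(\xi)}$, where $c$ is continuous, $c(0)=0$ and $\operatorname{Re}c(\xi)\ge c_0\|\xi\|^p$ for some $c_0>0$. In particular
\[
f_\St(z)=\frac1{(2\pi)^{\kappa}}\int_{\R^\kappa}e^{-i\la\xi,z\ra-c(\xi)}\,d\xi
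\]
is continuous and vanishes at infinity. We extend $b$ to $[1,\infty)$ by linear interpolation.

\subsection*{Statements}
A \emph{test function} is a bounded Borel function on $X\times\HH$ which is continuous $m\times m_\HH$-a.e.\ and vanishes off $X\times K$ for some compact $K\subset\HH$.

Since $\rr$ is bounded and a.e.\ continuous, a bounded, a.e.\ continuous Borel function on $Z$ which vanishes for large $\|g\|$ extends by zero to a test function. Examples are the elements of $C_c(Z)$, the indicators of precompact sets with null boundary, and the restrictions to $Z$ of the products in
\[
\mathcal H:=L\otimes C_c(\R_+)\otimes C_c(\GG).
\]

\begin{thm}[uniform local limit mixing]
Suppose the general assumptions, {\rm(\texttt{J-Ap})} and {\rm(\texttt{St})}. Then for every test function $F$ vanishing off $Z$,
\[
\sup_{(x,y,g)\in Z,\ x\in X_0}\Big|\,b(\lambda t)^\kappa\,\widehat\Psi_tF(x,y,g)-f_\St\Big(\frac g{b(\lambda t)}\Big)\mu(F)\Big|\xrightarrow[t\to\infty]{}0 .
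\]
\end{thm}

\begin{cor}
Under the same assumptions, \eqref{Con} holds for all such $F$, uniformly for $x\in X_0$ and $g$ in compact sets, and \eqref{Int} holds for all precompact Borel sets $A,B\subset Z$ with null boundary.
\end{cor}

In the language of \cite{AT}, and with the normalizing constant $\lambda$ made explicit, $\Psi$ is $(\St,b)$-mixing and conditionally $(\St,b)$-mixing, and the latter property is $\mathcal H$-uniform. So the corollary contains both parts of \cite[Theorem 1]{AT}. It also covers Gaussian limits with nonstandard normalization, and the nonsymmetric strictly stable case anticipated in a remark in \cite[\S2]{AT}.

\subsection*{Methods}
The proofs in \cite{AT} and \cite{DN}, like that in \cite{AN}, split the series \eqref{transfer} at $|n-\lambda t|=M\sqrt t$. A local limit theorem for $(\rr_n-n/\lambda,\varphi_n)$ evaluates the central terms one at a time, and a local deviation bound controls the others. This scheme also underlies the recent work \cite{MPT} on heavy tailed roofs, a case not treated here. Another approach, from renewal theory, sums the whole series into the resolvent $(I-P_\theta)^{-1}$ and analyzes its singularity through an expansion of $\Lambda$. See \cite{Ba}, \cite{BL}, \cite{GuHe} and \cite{OP}.

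We also sum over $n$ before inverting the Fourier transform, but against a smooth weight $w(n/t)$ compactly supported in $(0,\infty)$. This changes \eqref{transfer} negligibly and produces no singularity. We scale $\rr_n$ by $n$ instead of $\sqrt n$, so the ergodic theorem supplies the joint limit law, namely that of $(1,\St)$. Its characteristic function is not integrable, but the smooth sum over $n$ provides the missing decay.

The remaining tools are classical: the spectral method as in \cite{GH} and \cite{AD}, Potter's bounds, summation by parts, and the functions with compactly supported Fourier transform used by Stone \cite{St} and Breiman \cite[Chapter 10]{Br}.

\subsection*{Plan of the paper}
In \S3 the theorem is reduced to a renewal lemma. This is proved in \S4 from a scaling lemma for $\Lambda$, which is proved in \S5. The appendix (\S6) reconciles two of our conventions with the wording of \cite{AT} and plays no part in the proof of the theorem.

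\section*{\S3 Proofs}

\subsection*{Notation}
Replacing $(\rr,y,t)$ by $(\lambda\rr,\lambda y,\lambda t)$, we assume from now on that
\[
\lambda=m(\rr)=1 .
\]
A \emph{weight} is a function $w\in C_c^\infty((0,\infty))$, extended by zero to $\R$, with $0\le w\le1$ and $w(1)=1$. Given a weight, $t\ge1$, $g\in\GG$ and $x\in X_0$, define a finite positive measure $U^x_{t,g}$ on $X\times\HH$ by
\[
U^x_{t,g}(F):=b(t)^\kappa\sum_{n\ge0}w\big(\tfrac nt\big)\,\T^n\big[F(\,\cdot\,,\ \psi_n-(t,g))\big](x).
\]

\begin{renewal}
Under the assumptions of the theorem, for every weight and every test function $F$,
\begin{equation}\label{ren}
\sup_{x\in X_0,\ g\in\GG}\Big|\,U^x_{t,g}(F)-f_\St\Big(\frac g{b(t)}\Big)\,(m\times m_\HH)(F)\Big|\xrightarrow[t\to\infty]{}0 .
\end{equation}
\end{renewal}

\subsection*{Proof of the theorem given the renewal lemma}
Let $R:=\sup\rr\ge1$ and $F^*(x,y,g):=F(x,y,-g)$. Then $F^*$ is a test function with integral $\mu(F)$, and by \eqref{transfer},
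\begin{equation}\label{series}
\widehat\Psi_{t+y}F(x,y,g)=\sum_{n\ge0}\T^n\big[F^*(\,\cdot\,,\ \psi_n-(t,g))\big](x).
\end{equation}
The $n$th term is at most $\sup|F|\cdot\T^n1_{[t\le\rr_n\le t+R]}(x)$ in modulus. In particular it vanishes when $n<t/R$.

To treat large $n$, let $e_n:=\|\T^ne^{-\rr_n}\|_\infty$. Since $\T^{n+k}e^{-\rr_{n+k}}=\T^k(e^{-\rr_k}\,\T^ne^{-\rr_n})$, we have $e_{n+k}\le e_ne_k$. Since $e^{-\rr}\in L$, (N1) at $\theta=0$ gives
\[
e_n\le\|\T^ne^{-\rr}\|_\infty\longrightarrow m(e^{-\rr})<1 .
\]
Hence $e_n=O(e^{-\epsilon n})$ for some $\epsilon\in(0,1)$. With $M:=2/\epsilon$ we obtain, uniformly on $X_0$,
\[
\sum_{n>Mt}\T^n1_{[\rr_n\le t+R]}\le e^{t+R}\sum_{n>Mt}e_n=O(e^{-t}).
\]

Choose a weight equal to $1$ on $[1/R,M]$. Then \eqref{series} becomes
\[
b(t)^\kappa\,\widehat\Psi_{t+y}F(x,y,g)=U^x_{t,g}(F^*)+O(b(t)^\kappa e^{-t})=f_\St\Big(\frac g{b(t)}\Big)\mu(F)+o(1),
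\]
uniformly in $(x,y,g)\in Z$ with $x\in X_0$. Now replace $t$ by $t-y$. The theorem follows, because $b(t-y)/b(t)\to1$ uniformly in $y\in[0,R]$, and $f_\St$ is continuous and vanishes at infinity.\qed

\subsection*{Proof of the corollary}
We have $\widehat\Psi_t(F\circ Q_k)(x,y,g)=\widehat\Psi_tF(x,y,g+k)$, so \eqref{Con} and its uniformity follow from the theorem and the continuity of $f_\St$. Taking $F=1_A$ and integrating over $B$ gives \eqref{Int}.\qed

\section*{\S4 Renewal lemma}

For $\theta=(s,\xi)\in\R\times\R^\kappa$ and $t\ge1$ put
\[
\Delta_t\theta:=\Big(\frac st,\frac\xi{b(t)}\Big),\qquad \chi(\theta):=c(\xi)-is,\qquad q:=1+\frac1p .
\]

\begin{scaling}\

\noindent{\rm(i)} $t\log\Lambda(\Delta_t\theta)\to-\chi(\theta)$ as $t\to\infty$, locally uniformly in $\theta\in\R^d$.

\noindent{\rm(ii)} There are $\delta\in(0,\delta_0)$, $c_1>0$ and $t_0\ge1$ such that
\[
t\,|1-\Lambda(\Delta_t\theta)|\ge c_1\|\theta\|^{1/q}\qquad\text{whenever }\ t\ge t_0,\ \ \|\theta\|\ge1,\ \ \|\Delta_t\theta\|<\delta .
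\]
\end{scaling}

\subsection*{Proof of the renewal lemma given the scaling lemma}\

\smallskip\noindent\textbf{Step 1: the smooth sum.}
Consider the polynomials
\[
W_t(\zeta):=\frac1t\sum_{n\ge0}w\big(\tfrac nt\big)\zeta^n\qquad(t\ge1).
\]
For fixed $N\ge0$, the coefficients of $t(1-\zeta)^NW_t(\zeta)$ are the $N$th differences of the sequence $w(n/t)$. There are $O(t)$ nonzero ones, each of modulus at most $\|w^{(N)}\|_\infty t^{-N}$. Therefore
\begin{equation}\label{parts}
(t|1-\zeta|)^N\,|W_t(\zeta)|\le C_N\qquad(|\zeta|\le1,\ t\ge1).
\end{equation}

Let $V_t(\theta):=W_t(\Lambda(\Delta_t\theta))$ if $\|\Delta_t\theta\|<\delta$, and $V_t(\theta):=0$ otherwise. For $\|\theta\|<1$ use \eqref{parts} with $N=0$. For $\|\theta\|\ge1$ use it with $N\ge q(d+1)$, together with part (ii) of the scaling lemma. This gives the integrable bound
\begin{equation}\label{dom}
|V_t(\theta)|\le C(1+\|\theta\|)^{-d-1}\qquad(t\ge t_0,\ \theta\in\R^d).
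\end{equation}
Writing $\Lambda^n=\exp(\frac nt\cdot t\log\Lambda)$, we see from part (i) and the convergence of Riemann sums that for each $\theta=(s,\xi)$,
\begin{equation}\label{lim}
V_t(\theta)\xrightarrow[t\to\infty]{}V(\theta):=\int_0^\infty w(u)\,e^{-uc(\xi)}\,e^{ius}\,du .
\end{equation}
By \eqref{dom}, $V$ is integrable. For fixed $\xi$, Fourier inversion for the $C_c^\infty$ function $u\mapsto w(u)e^{-uc(\xi)}$ at $u=1$ gives $\frac1{2\pi}\int e^{-is}V(s,\xi)\,ds=e^{-c(\xi)}$. Thus
\begin{equation}\label{inv}
\frac1{(2\pi)^d}\int_{\R^d}e^{-is-i\la\xi,z\ra}\,V(\theta)\,d\theta=f_\St(z)\qquad(z\in\R^\kappa).
\end{equation}

\smallskip\noindent\textbf{Step 2: band limited functions.}
Call a continuous $h\in L^1(\HH)$ \emph{band limited} if $\widehat h(\theta):=\int h(v)e^{-i\la\theta,v\ra}dm_\HH(v)$ has compact support in $\widehat\HH$. We prove \eqref{ren} for $F=1_a\otimes h$, where $a$ is a cylinder and $h$ is band limited. By Fourier inversion on $\HH$, for $x\in X_0$,
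\[
U^x_{t,g}(1_a\otimes h)=\frac{t\,b(t)^\kappa}{(2\pi)^d}\int_{\widehat\HH}e^{-i\la\theta,(t,g)\ra}\,\widehat h(\theta)\,\big(W_t(P_\theta)1_a\big)(x)\,d\theta .
\]
Only powers $n\ge t\cdot\min\operatorname{supp}w$ occur in $W_t$. So by (N2) we may discard $\operatorname{supp}\widehat h\setminus B(0,\delta)$, and by (N1) we may replace $W_t(P_\theta)$ by $W_t(\Lambda(\theta))\Pi(\theta)$ on $B(0,\delta)$. Both errors are exponentially small in $t$, uniformly in $x$ and $g$. Substituting $\Delta_t\theta$ for $\theta$ cancels the factor $t\,b(t)^\kappa$ and leaves
\[
U^x_{t,g}(1_a\otimes h)=\frac1{(2\pi)^d}\int_{\R^d}e^{-is-i\la\xi,\,g/b(t)\ra}\,G_t(\theta)(x)\,d\theta+o(1),
\]
where
\[
G_t(\theta):=V_t(\theta)\,\widehat h(\Delta_t\theta)\,\Pi(\Delta_t\theta)1_a\in L
\]
if $\|\Delta_t\theta\|<\delta$, and $G_t(\theta):=0$ otherwise. By \eqref{dom}, \eqref{lim} and dominated convergence,
\[
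\int_{\R^d}\big\|G_t(\theta)-V(\theta)\,\widehat h(0)\,m(a)\big\|_L\,d\theta\xrightarrow[t\to\infty]{}0 .
\]
This integral involves neither $x$ nor $g$, and $\widehat h(0)=m_\HH(h)$. Hence \eqref{inv} yields \eqref{ren} for $1_a\otimes h$.

\smallskip\noindent\textbf{Step 3: test functions.}
This is the usual weak convergence argument. Let $F$ be a test function vanishing off $X\times K$. Since $f_\St$ is bounded, it suffices to show that
\[
U^{x_j}_{t_j,g_j}(F)\to f_\infty\cdot(m\times m_\HH)(F)
\]
along all sequences $t_j\to\infty$, $x_j\in X_0$, $g_j\in\GG$ for which $f_\infty:=\lim_j f_\St(g_j/b(t_j))$ exists.

Fix a band limited $h\ge0$ with $h\ge1$ on $K$. A product of rescaled Fej\'er kernels on the factors $\R$ and finitely supported functions on the factors $\Z$ will do. Consider the finite measures
\[
\sigma_j:=(1\otimes h)\,U^{x_j}_{t_j,g_j},\qquad \sigma:=f_\infty\cdot m\times(h\,m_\HH).
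\]
Every $he^{i\la\theta,\cdot\ra}$ is band limited. So by Step 2 and L\'evy's continuity theorem, $\sigma_j(a\times\cdot)\to\sigma(a\times\cdot)$ weakly on $\HH$ for each cylinder $a$, including $a=X$. It follows that the total masses converge, and that $\sigma_j(a\times I)\to\sigma(a\times I)$ for every \emph{cell} $a\times I$. By a cell we mean that, for some $n$, $a\in\alpha_n$ and $I$ is the product of a half open dyadic cube of side $2^{-n}$ in $\R^{1+\ell}$ with a point of $\Z^{\kappa-\ell}$.

An open set $O\subset X\times\HH$ is, up to a $\sigma$-null set, the disjoint union of the maximal cells it contains. Hence $\liminf_j\sigma_j(O)\ge\sigma(O)$, and $\sigma_j\to\sigma$ weakly by the portmanteau theorem. Integrating the bounded, $\sigma$-a.e.\ continuous function $F/\max(h,1)$ gives the required limit.\qed

\section*{\S5 Scaling lemma}

\subsection*{Proof of (i)}
Let $n=\lfloor t\rfloor$. The ergodic theorem gives $\rr_n/t\to1$ a.e. Since this limit is constant, (\texttt{St}) implies that $\Delta_t\psi_n\to(1,\St)$ in distribution. Characteristic functions therefore converge locally uniformly, and by (N1),
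\[
\Lambda(\Delta_t\theta)^n=m(P_{\Delta_t\theta}^n1)+o(1)=m(e^{i\la\theta,\Delta_t\psi_n\ra})+o(1)=e^{-\chi(\theta)}+o(1)
\]
uniformly on each ball around $0$. On such a ball, the distance from $n\log\Lambda(\Delta_t\theta)+\chi(\theta)$ to $2\pi i\Z$ thus tends to $0$ uniformly (we use the principal logarithm). This function is continuous in $\theta$ and vanishes at $\theta=0$, so it tends to $0$ uniformly itself.\qed

\subsection*{Proof of (ii)}
By (i), $\tau(1-\Lambda(\Delta_\tau\omega))\to\chi(\omega)$ as $\tau\to\infty$, uniformly on the sphere $\|\omega\|=1$. There $\chi$ has no zero, since $\operatorname{Re}\chi(s,\xi)>0$ for $\xi\ne0$ and $\chi(s,0)=-is$. So there are $\epsilon_0>0$ and $t_0\ge1$ with
\[
|1-\Lambda(\Delta_\tau\omega)|\ge\epsilon_0/\tau\qquad(\tau\ge t_0,\ \|\omega\|=1).
\]
By Potter's bound \cite[Theorem 1.5.6]{BGT}, we may also assume that $b(t)/b(\tau)\le2(t/\tau)^q$ for $t\ge\tau\ge t_0$. Choose $\delta\in(0,\delta_0)$ with $\delta\,\|\Delta_{t_0}^{-1}\|\le1$.

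Let $t$ and $\theta$ be as in (ii). The continuous function $\tau\mapsto\|\Delta_\tau^{-1}\Delta_t\theta\|$ is less than $1$ at $\tau=t_0$ and at least $1$ at $\tau=t$. Hence $\Delta_t\theta=\Delta_\tau\omega$ for some $\tau\in[t_0,t]$ and some $\omega$ with $\|\omega\|=1$. Then
\[
\|\theta\|\le\|\Delta_t^{-1}\Delta_\tau\|=\max\Big(\frac t\tau,\frac{b(t)}{b(\tau)}\Big)\le2\Big(\frac t\tau\Big)^q,
\]
and so $t\,|1-\Lambda(\Delta_t\theta)|\ge\epsilon_0\,t/\tau\ge\epsilon_0(\|\theta\|/2)^{1/q}$.\qed

\medskip
This completes the proof of the theorem.

\section*{\S6 Appendix}

Two properties which we have made explicit are used in \cite{AT} without comment. We check that stating them costs no generality.

\subsection*{The topology}
In \cite{AT}, $X$ is locally compact, cylinders have null boundary, and convergence of measures to $m$ on cylinders is taken to imply weak convergence. Apply this to the measures $\sum_{a\in\alpha_n}m(a)\delta_{x_a}$ with arbitrary $x_a\in a$. For each $f\in C_c(X)$, the upper and lower sums of $f$ over $\alpha_n$ then tend to $m(f)$, so the oscillation of $f$ on $\alpha_n(x)$ decreases to $0$ for a.e.\ $x$. Letting $f$ run through a countable family of bump functions shows that $\alpha_n(x)$ shrinks to $x$ for a.e.\ $x$. Since the boundaries are null, these cylinders form a neighborhood base at a.e.\ $x$, as in \S2.

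\subsection*{Aperiodicity}
The definition in \cite{AT} is that $\psi$ is not cohomologous to a function with values in a proper coset of $\HH$. We show that this implies ours when, as in \cite{AT}, $\varphi$ is uniformly Lipschitz on the atoms of $\alpha$.

Suppose that \eqref{cohom} holds with $\gamma:=e^{i\la\theta,\cdot\ra}\not\equiv1$, and let $\Gamma:=\gamma(\HH)$. It suffices to show that $u$ takes its values in a single coset $u_0\Gamma$. For then $u=u_0\gamma(v)$ with $v:X\to\HH$ measurable, and $\psi+v-v\circ T$ takes its values in a coset of $\ker\gamma$.

We may thus assume that $\Gamma\ne S^1$. Then $\gamma$ depends only on the integer coordinates, so $\gamma(\psi)$ is $\alpha_k$-measurable for some $k$, with $k=1$ in the \texttt{AFU} case. The seminorms $D_a(\gamma(\psi)^j)$ are therefore bounded in $a\in\alpha$ and $j\ge1$. Consequently the Doeblin-Fortet inequality (\cite[\S2]{AD}, \cite[\S5]{ADSZ})
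\[
\|P_{j\theta}^nf\|_L\le C(\rho^n\|f\|_L+\|f\|_1)\qquad(f\in L,\ n\ge1)
\]
holds with $C$ and $\rho<1$ independent of $j$.

Now $P_{j\theta}u^j=\zeta^ju^j$, and $P_{j\theta}$ is a contraction of $L^1$. If $f\in L$ is $L^1$-close to $u^j$, then so is $\zeta^{-jn}P_{j\theta}^nf$, whose $L$-norm is at most $2C$ for large $n$. As balls of $L$ are precompact in $L^1$, so is $\{u^j:j\ge1\}$. Hence, for some $j_0$, the set of $j$ with $\|u^j-u^{j_0}\|_1<\frac12$ has positive upper density, and for these $j$ we have $|m(u^{j-j_0})|>\frac12$. By Wiener's lemma, the distribution of $u$ has an atom $u_0$.

Finally let $E:=[u\in u_0\Gamma]$, so that $m(E)>0$. Modulo null sets, each $T^{-n}E=[u\in\zeta^nu_0\Gamma]$ is equal to or disjoint from $E$. Mixing forces $m(E)=1$.\qed

\end{document}
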